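\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\vip}{\vskip0.15cm}
\newcommand{\indiq}{{\mathbf 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rd}{{\mathbb{R}^3}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{theo}{\indent Theorem}[section]
\newtheorem{lem}[theo]{\indent Lemma}
\newtheorem{defin}[theo]{\indent Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Nanbu particle system by duality]
{A short proof of the rate of convergence of the Nanbu particle system}
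\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournier and Mischler obtained an almost optimal rate, in quadratic Wasserstein distance, for the
convergence of the Nanbu particle system to the spatially homogeneous Boltzmann equation, for
Maxwell molecules, hard potentials and hard spheres. We give a short proof of their theorem.
It consists in differentiating a bounded transport cost between the law of the system and the
tensorized solution, by means of Kantorovich duality. No coupled process is constructed, and one
collision estimate covers the three kernels, with or without cutoff. The solution need not have
a density, and the bound for hard spheres becomes uniform in the cutoff parameter.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Boltzmann equation}
The velocity distribution $f_t$ of a spatially homogeneous gas evolves according to
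\begin{equation}\label{be}
\partial_t f_t(v)=\int_\rd dv_*\int_{\Sp^2}d\sigma\, B(|v-v_*|,\theta)
\big[f_t(v')f_t(v'_*)-f_t(v)f_t(v_*)\big].
\end{equation}
Here $v'=\frac12(v+v_*)+\frac12|v-v_*|\sigma$, $v'_*=v+v_*-v'$, and $\theta$ is the angle
between $\sigma$ and $v-v_*$. See \cite{V02} for background. We normalize time as in the weak
formulation \cite[Definition 2.1]{FM}, which is recalled below.

\subsection{Stochastic particle systems and aims}
Kac \cite{K} approximated \eqref{be} by $N$ velocities undergoing random binary collisions.
In the variant of Nanbu \cite{N}, a collision changes only one of the two velocities.
Fournier and Mischler \cite[Theorem 1.4]{FM} proved that the empirical measure of Nanbu's system is
almost as close to $f_t$ as that of $N$ independent samples of $f_t$. Our aim is to give a
simpler proof of the whole of this theorem.

\subsection{Assumptions}
We take $B(x,\theta)\sin\theta=x^\gamma\beta(\theta)$, with $\beta=0$ on $[\pi/2,\pi]$, and use the
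condition
\begin{equation}\label{nu}
c_0\theta^{-1-\nu}\le\beta(\theta)\le c_1\theta^{-1-\nu}\ \hbox{ on $(0,\pi/2)$, for some
$\nu\in(0,1)$ and $0<c_0<c_1$.}
\end{equation}
Throughout, we are in one of the following three cases, named as in \cite{FM}.

\vip
$\bullet$ {\it Maxwell molecules:} $\gamma=0$ and \eqref{nu} holds.

$\bullet$ {\it Hard potentials:} $\gamma\in(0,1)$ and \eqref{nu} holds.

$\bullet$ {\it Hard spheres:} $\gamma=1$ and $\beta=1$ on $(0,\pi/2)$.
\vip

Let $\cP_k(\rd)$ denote the probability measures with a finite moment of order $k$. The initial
condition $f_0$ lies in $\cP_2(\rd)$, and $m_2=\int|v|^2f_0(dv)$. When $\gamma>0$, we also suppose
that $\beta$ is a non-decreasing, convex and $C^1$ function of $\cos\theta\in[0,1)$, and that
$\int e^{|v|^p}f_0(dv)<\infty$ for some $p\in(\gamma,2)$. These two extra conditions enter only
through Theorem \ref{wp}.

\subsection{Notation}
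Put $H(\theta)=\int_\theta^{\pi/2}\beta(x)dx$. Let $G:[0,\infty]\to[0,\pi/2]$ be the inverse of $H$,
extended by $0$ on $[H(0),\infty]$. For hard spheres, $G(z)=(\pi/2-z)_+$. We agree that $0^0=1$ and
$z/0=\infty$. For a cutoff parameter $K\in[1,\infty]$ and a bounded Lipschitz $\phi$ on $\rd$, set
\[
\cA^K\phi(v,v_*)=\int_{\Sp^2}[\phi(v')-\phi(v)]\,B(|v-v_*|,\theta)\,
\indiq_{\{\theta\ge G(K/|v-v_*|^\gamma)\}}\,d\sigma .
\]
The value $K=\infty$ means no cutoff. If $\phi$ is a function of $\bv=(v_1,\dots,v_N)\in(\rd)^N$,
then $\cA_i^K\phi(\bv,v_*)$ stands for this operator acting on the variable $v_i$. We write
$\bv+h\be_i$ for $\bv$ with $v_i$ replaced by $v_i+h$, and
\[
\mu_\bv=\frac1N\sum_{i=1}^N\delta_{v_i},\qquad \cE(\bv)=\frac1N\sum_{i=1}^N|v_i|^2 .
\]
Constants $C$ may depend on $B$, on $f_0$ and on their subscripts, and on nothing else.

\subsection{Well-posedness}
A {\it weak solution} to \eqref{be} is a curve $(f_t)_{t\ge0}\in C([0,\infty),\cP_2(\rd))$, with
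constant momentum and energy, such that for every bounded Lipschitz $\phi$ and every $t\geq0$,
\begin{equation}\label{wbe}
\int\phi\,df_t=\int\phi\,df_0+\int_0^t\iint\cA^\infty\phi(v,v_*)f_s(dv)f_s(dv_*)\,ds.
\end{equation}
The following facts are classical. See \cite{TV,V02} for Maxwell molecules, \cite{FMo,DM} for hard
potentials, \cite{MW,LM} for hard spheres, and \cite{B,FMo,LM} for exponential moments.

\begin{theo}\label{wp}
(i) For $\gamma=0$, there is exactly one weak solution starting from $f_0$. If $f_0\in\cP_k(\rd)$
with $k\ge2$, then $\sup_{t\geq 0}\int|v|^kf_t(dv)<\infty$.

(ii) For $\gamma>0$, there is exactly one weak solution starting from $f_0$ and satisfying
\begin{equation}\label{momex}
\sup_{t\ge0}\int e^{|v|^q}f_t(dv)<\infty\quad\hbox{for every $q\in(0,p)$.}
\end{equation}
\end{theo}

\begin{defin}\label{dfN}
Let $N\ge1$, $K\in[1,\infty]$ and
\[
\cL_{N,K}\phi(\bv)=\frac1N\sum_{i,j=1}^N\cA^K_i\phi(\bv,v_j),
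\]
where the diagonal terms are zero. A Nanbu system is a c\`adl\`ag process $(\bV_t)_{t\ge0}$ in
$(\rd)^N$, with initial law $f_0^{\otimes N}$, such that
$\phi(\bV_t)-\int_0^t\cL_{N,K}\phi(\bV_s)ds$ is a local martingale for every bounded Lipschitz $\phi$.
\end{defin}

The Markov processes considered in \cite[Theorem 1.4]{FM} are of this kind. For $K<\infty$ they are
jump processes with bounded rates. For $K=\infty$, existence and uniqueness in law are the subject of
a separate statement, \cite[Proposition 1.2]{FM}. We do not use it, since our estimates hold for every
process as in Definition \ref{dfN}.

\subsection{Wasserstein distance}
For $g,\tilde g\in\cP_2(\rd)$, we denote by $\cW_2^2(g,\tilde g)$ the minimum of
$\int|x-y|^2\Pi(dx,dy)$ over the couplings $\Pi$ of $g$ and $\tilde g$. Besides the triangle
inequality for $\cW_2$, we need Kantorovich duality \cite[Theorems 4.1 and 5.10]{V09}.

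\begin{theo}\label{kanto}
Let $P,\tilde P$ be probability measures on $\rr^d$, and let $\rho:\rr^d\times\rr^d\to[0,\infty)$ be
bounded and $\Lambda$-Lipschitz in each variable. Then
\[
\min_\Pi\int\rho\,d\Pi=\max_{\phi,\psi}\Big(\int\phi\,dP+\int\psi\,d\tilde P\Big),
\]
where $\Pi$ runs over the couplings of $P$ and $\tilde P$, and $(\phi,\psi)$ over the pairs of bounded
$\Lambda$-Lipschitz functions with $\phi(x)+\psi(y)\le\rho(x,y)$ for all $x,y$.
\end{theo}

The regularity of the optimal pair comes from the formulas $\phi=\inf_y[\rho(\cdot,y)-\psi(y)]$ and
$\psi=\inf_x[\rho(x,\cdot)-\phi(x)]$. If $\Pi$ and $(\phi,\psi)$ are optimal, then
$\phi(x)+\psi(y)=\rho(x,y)$ holds $\Pi$-a.e., because the two sides have the same integral.

\subsection{Empirical law of large numbers}
The error made by independent sampling is
\[
\e_N(f)=\int\cW_2^2(\mu_\bw,f)\,f^{\otimes N}(d\bw)\le4\int|v|^2f(dv).
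\]
Explicit rates follow from the next result of Fournier and Guillin \cite[Theorem 1]{FGui}.

\begin{theo}\label{lln}
For each $k>2$ with $k\neq4$, there is $C_k$ such that for all $f\in\cP_k(\rd)$ and $N\geq1$,
$\e_N(f)\le C_k(\int|v|^kf(dv))^{2/k}(N^{-1/2}+N^{-(k-2)/k})$.
\end{theo}

\subsection{Main result}

\begin{theo}\label{mr}
Let $(f_t)_{t\ge0}$ be the solution given by Theorem \ref{wp}. Let $N\ge1$, $K\in[1,\infty]$,
$T\ge0$, and let $(\bV_t)_{t\geq0}$ be a Nanbu system with parameters $N,K$. Write
$\mu_t^{N,K}=\mu_{\bV_t}$ and $\e_{N,T}=\sup_{[0,T]}\e_N(f_t)$.

(i) Maxwell molecules. We have
\[
\sup_{[0,T]}\E[\cW_2^2(\mu^{N,K}_t,f_t)]\le C(1+T)^2\e_{N,T}+CTK^{1-2/\nu}.
\]

(ii) Hard potentials. For every $\e\in(0,1)$,
\[
\sup_{[0,T]}\E[\cW_2^2(\mu^{N,K}_t,f_t)]\le C_{\e,T}\big(\e_{N,T}+K^{1-2/\nu}\big)^{1-\e}.
\]

(iii) Hard spheres. For every $\e\in(0,1)$ and every $q\in(1,p)$,
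\[
\sup_{[0,T]}\E[\cW_2^2(\mu^{N,K}_t,f_t)]\le C_{\e,q,T}\big(\e_{N,T}^{1-\e}+e^{-K^q}\big).
\]

Moreover $\e_{N,T}\le CN^{-1/2}$ in (ii) and (iii), and also in (i) if $f_0\in\cP_k(\rd)$ for some $k>4$.
\end{theo}

\subsection{Comments}
Theorem \ref{mr} contains \cite[Theorem 1.4]{FM} and improves it in two ways. First, the hypotheses
which served there to give $f_t$ a density are not needed. Second, the bound of \cite{FM} for hard
spheres is that of (iii) multiplied by $e^{C_{\e,q,T}K}$. The case $K=\infty$ was left open there.

\vip

The proof in \cite{FM} couples the particles with $N$ independent Boltzmann processes. It requires the
construction of these processes, optimal maps depending measurably on time and on the
configuration, collision estimates specific to each kernel, and a passage to the limit $K\to\infty$.
We replace these steps by two truncations. We study the optimal transport between the law of
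$\bV_t$ and $f_t^{\otimes N}$ for the cost
\[
\rho(\bv,\bw)=R\land\frac1N\sum_{i=1}^N|v_i-\bar w_i|^2,
\]
where $\bar w_i$ is the projection of $w_i$ on a ball of radius $M$.

\vip

The truncation at $R$ makes the Kantorovich potentials bounded and Lipschitz. They are thus admissible
test functions for both evolutions, even when $K=\infty$. It then suffices to prove an inequality at
one fixed point $(\bv,\bw)$, so that no choice has to be made measurably.

\vip

The projection deals with the main difficulty in \cite{FM}, namely that only the second moment of the
particles is under control. Our collision estimate (Lemma \ref{coll}) is quadratic in the
differences $v_i-\bar w_i$, with a coefficient of order $M^\gamma$ whatever the size of $\bv$. The errors
caused by the projection involve only the tails of $f_t$.

\subsection{Known results}
Propagation of chaos for Boltzmann models goes back to Kac \cite{K}, and to Sznitman \cite{S} for hard
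spheres. Rates were obtained by Graham and M\'el\'eard \cite{GM} for bounded kernels, and by Mischler and
Mouhot \cite{MM} uniformly in time. The coupling method of \cite{FM} was carried over to soft potentials by Xu
\cite{X}, and to Kac's system by Cortez and Fontbona \cite{CF} and by Liu, Xu and Zhang \cite{LXZ}; see also
Heydecker \cite{H}. These works all build coupled processes. We know of no proof of
\cite[Theorem 1.4]{FM} other than the original one.

\vip

The formula for the derivative of a transport cost in terms of generators and Kantorovich potentials
was established by Alfonsi, Corbetta and Jourdain \cite{ACJ} for jump processes with bounded rates, under a
moment of order larger than that of the cost. Lim and Teoh \cite{LT} compare an $N$-particle law with a tensor
product through dual generator inequalities, for abstract Feller generators satisfying transport
conditions of Lipschitz type. These two papers are the closest to ours in method, although we use none
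of their results. Another analytic form of the coupling method is developed in \cite{FP}.

\vip

Several ingredients of our computation are borrowed, and are proved again below. Aligning two
collisions along a common axis is Tanaka's idea \cite{T}; see also \cite{R}. The change of variables in
Section \ref{prel} and the substance of Lemma \ref{ker}(ii) are in \cite{FGue}. The choice of the collision
partner by optimal transport comes from \cite{FGM,FM}. The antisymmetric term and inequality \eqref{core} are
adapted from \cite[Lemma 3.1 and Section 4]{FM}. Balancing $M$ against exponential moments follows
\cite{FMo,FM}. Our contribution is the use of the cost $\rho$, together with the unified estimates of
Section \ref{main}.

\subsection{Plan of the paper}
Section \ref{prel} parametrizes the collisions and derives the two evolution equations.
Section \ref{main} contains the pointwise estimates. Theorem \ref{mr} is proved in Section \ref{conv}.

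\section{Preliminaries}\label{prel}

From now on, $N$, $K$, $(f_t)_{t\geq0}$ and $(\bV_t)_{t\geq 0}$ are as in Theorem \ref{mr}.

\subsection{Rewriting the collision operator}
Let $X\in\rd$ and let $n$ be a unit vector orthogonal to $X$. For $z>0$ and $\varphi\in[0,2\pi)$, put
\begin{gather*}
\theta_X=G(z/|X|^\gamma),\qquad \Gamma_X=(\cos\varphi)|X|n+(\sin\varphi)\,n\times X,\\
X'=(\cos\theta_X)X+(\sin\theta_X)\Gamma_X,\qquad c(X)=\tfrac12(X'-X).
\end{gather*}
The dependence on $(n,z,\varphi)$ is left implicit. Note that $|X'|=|X|$ and $c(0)=0$. If $X=v-v_*\neq0$ and
$\sigma=X'/|X|$, then $v'=v+c(X)$. The substitution $z=|X|^\gamma H(\theta)$ turns $B\,d\sigma$ into
$d\varphi\,dz$. Hence, {\it for any choice of $n$},
\begin{equation}\label{rew}
\cA^K\phi(v,v_*)=\int_0^K\!\!\int_0^{2\pi}\big[\phi(v+c(v-v_*))-\phi(v)\big]d\varphi\,dz.
\end{equation}
We have $|c(X)|^2=\frac12(1-\cos\theta_X)|X|^2$, so that $|c(X)|\le\theta_X|X|/2\le|X|$. Fix
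$\alpha\in(0,1)$ such that $\int_0^{\pi/2}\theta^\alpha\beta(\theta)d\theta<\infty$. Then
\begin{equation}\label{size}
\int_0^\infty\!\!\int_0^{2\pi}|c(X)|^s\,d\varphi\,dz\le C|X|^{s+\gamma}\quad\hbox{for $s\in\{\alpha,1\}$.}
\end{equation}
Since $\Gamma_X$ has zero mean in $\varphi$, we also have, for $\xi\in\rd$,
\begin{gather}
\int_0^{2\pi}c(X)\,d\varphi=-\pi(1-\cos\theta_X)X,\label{mean}\\
\int_0^{2\pi}\big(|\xi+c(X)|^2-|\xi|^2\big)d\varphi=\pi(1-\cos\theta_X)\big(|X|^2-2\xi\cdot X\big).\label{alone}
\end{gather}
Finally, for $x\geq0$ we define
\[
\Phi_K(x)=\pi\int_0^K\big(1-\cos G(z/x^\gamma)\big)dz,\qquad
\Psi_K(x)=\pi\int_K^\infty\big(1-\cos G(z/x^\gamma)\big)dz,
\]
and we put $b(X)=\Phi_K(|X|)X$. The functions $\Phi_K$ and $\Psi_K$ are non-negative and non-decreasing.
Their sum is $\kappa x^\gamma$, where $\kappa=\pi\int_0^{\pi/2}(1-\cos\theta)\beta(\theta)d\theta$.

\begin{lem}\label{ker}
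For all $X,Y\in\rd$ and $x\ge0$,

(i) $|b(X)-b(Y)|\le2\kappa(|X|\lor|Y|)^\gamma|X-Y|$;

(ii) $|X||Y|\int_0^\infty(\theta_X-\theta_Y)^2dz\le C(|X|\land|Y|)^\gamma|X-Y|^2$;

(iii) $\Psi_K(x)\le Cx^{2\gamma/\nu}K^{1-2/\nu}$ under \eqref{nu}, and
$\Psi_K(x)\le\kappa x\indiq_{\{x>2K/\pi\}}$ for hard spheres.
\end{lem}

\begin{proof}
In (i) and (ii) we may assume that $x:=|X|\ge y:=|Y|>0$. For $s\in[0,1]$ we have $(y/x)^s\ge y/x$, whence
$x^s-y^s\le x^{s-1}|X-Y|$.

As $\Psi_K$ is non-decreasing, $0\le\Phi_K(x)-\Phi_K(y)\le\kappa(x^\gamma-y^\gamma)$. Therefore
$|b(X)-b(Y)|\le\kappa x^\gamma|X-Y|+\kappa y(x^\gamma-y^\gamma)$, which gives (i).

Since $\beta$ is bounded below on $(0,\pi/2)$, the function $G$ is Lipschitz. Moreover
$J:=\int_0^\infty z^2G'(z)^2dz=\int_0^{\pi/2}H^2(\theta)\beta(\theta)^{-1}d\theta$ is finite. This is clear for
hard spheres, and under \eqref{nu} it follows from $H(\theta)\le C\theta^{-\nu}$. The norm of $\partial_r[G(z/r)]$ in
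$L^2(dz)$ equals $\sqrt{J/r}$. By Minkowski's inequality,
\[
\|\theta_X-\theta_Y\|_{L^2(dz)}\le\int_{y^\gamma}^{x^\gamma}\sqrt{J/r}\,dr
=2\sqrt J\,(x^{\gamma/2}-y^{\gamma/2})\le2\sqrt J\,x^{\gamma/2-1}|X-Y|.
\]
Point (ii) follows because $yx^{\gamma-1}\le y^\gamma$.

Under \eqref{nu}, $H(\theta)\le C\theta^{-\nu}$ gives $G(z)\le Cz^{-1/\nu}$, and we use
$1-\cos G\le G^2$. For hard spheres, $G(z/x)$ vanishes when $z\ge\pi x/2$. This proves (iii).
\end{proof}

\subsection{The two evolution equations}
Let $F_t$ be the law of $\bV_t$. For $\psi$ bounded and Lipschitz on $(\rd)^N$, set
\[
\cM_t\psi(\bw)=\sum_{i=1}^N\int\cA_i^\infty\psi(\bw,y)f_t(dy).
\]

\begin{lem}\label{fwd}
We have $\int\cE\,dF_t\le m_2$ for all $t\geq0$. For $\phi$ bounded and Lipschitz on $(\rd)^N$,
\[
\frac d{dt}\int\phi\,dF_t=\int\cL_{N,K}\phi\,dF_t
\quad\hbox{and}\quad
\frac d{dt}\int\phi\,df_t^{\otimes N}=\int\cM_t\phi\,df_t^{\otimes N}
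\]
at every $t>0$. Both derivatives are bounded in absolute value by $C_N\Lip(\phi)$.
\end{lem}

\begin{proof}
{\it Step 1.} Being bounded and Lipschitz, $\phi$ is also $\alpha$-H\"older. By \eqref{size},
\begin{equation}\label{growth}
|\cA_i^K\phi(\bv,y)|\le C\Lip(\phi)|v_i-y|^{1+\gamma}\quad\hbox{and}\quad
|\cA_i^K\phi(\bv,y)|\le C_\phi|v_i-y|^{\alpha+\gamma}.
\end{equation}
The function $\cA_i^K\phi$ is continuous. Where $v_i=y$, this follows from \eqref{growth}. Elsewhere, choose $n$
locally continuous in \eqref{rew} and use dominated convergence. As $\alpha+\gamma<2$, the integral
of $\cA_i^K\phi$ is continuous along weakly convergent sequences of laws with bounded second moments.
The same holds for $\cA_i^\infty\phi$ and $\cL_{N,K}\phi$.

\vip
{\it Step 2.} Let $R>0$. Where $\cE\ge R$, the function $\cE\land R$ is maximal, so that
$\cL_{N,K}(\cE\land R)\le0$. Where $\cE<R$, its increments are at most those of $\cE$, and \eqref{alone} gives
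\[
\cL_{N,K}(\cE\land R)(\bv)\le\frac1{N^2}\sum_{i,j}\Phi_K(|v_i-v_j|)\big(|v_j|^2-|v_i|^2\big)=0.
\]
Thus $\cE(\bV_t)\land R$ is a bounded local supermartingale, and its expectation is at most $m_2$.
Letting $R\to\infty$ proves the first claim. By \eqref{growth}, the local martingales of Definition
\ref{dfN} are then martingales, so that
$\int\phi\,d(F_t-F_s)=\int_s^t\int\cL_{N,K}\phi\,dF_r\,dr$. In particular $F_t$ is weakly continuous in $t$.
By Step 1, the integrand is continuous in $r$.

\vip
{\it Step 3.} Changing the factors one at a time and using \eqref{wbe}, we get
\[
\int\phi\,d(f_t^{\otimes N}-f_s^{\otimes N})=\sum_{i=1}^N\int_s^t\!\iint\cA_i^\infty\phi(\bw,y)\,
\big(f_t^{\otimes(i-1)}\otimes f_r\otimes f_s^{\otimes(N-i)}\big)(d\bw)f_r(dy)\,dr.
\]
Divide by $t-s$, let $s\to t$ and use Step 1. The bound on the two derivatives follows from the first
inequality in \eqref{growth}, since $1+\gamma\le2$.
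\end{proof}

\section{Main computations}\label{main}

We first compare two collisions. In the next lemma, $X$ is a relative velocity in the particle system,
$Y$ is its counterpart in a reference configuration, and $Z$ is the relative velocity with which the
reference particle actually collides. The bound does not involve the size of $X$.

\begin{lem}\label{coll}
Let $\xi,\xi_*,Y,Z\in\rd$, and put $X=Y+\xi-\xi_*$ and $\eta=Y-Z$. Define $c(X)$ and $c(Z)$ with the same unit
vector $n$, orthogonal to both $X$ and $Z$, and set
\[
Q=\int_0^K\!\!\int_0^{2\pi}\big(|\xi+c(X)-c(Z)|^2-|\xi|^2\big)d\varphi\,dz+(\xi+\xi_*)\cdot\big(b(X)-b(Y)\big).
\]
Then $Q\le C(|Y|+|Z|)^\gamma(|\xi|^2+|\xi_*|^2+|\eta|^2)$. If $\gamma=0$, then
$Q\le\kappa(|\eta|^2+2|\eta||\xi_*|)$.
\end{lem}

\begin{proof}
By the choice of $n$, we have $\Gamma_X\cdot\Gamma_Z=|X||Z|\cos^2\varphi+X\cdot Z\sin^2\varphi\ge X\cdot Z$.
The mean of $X'\cdot Z'$ in $\varphi$ is therefore at least $\cos(\theta_X-\theta_Z)\,X\cdot Z$.

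Let $k=c(X)-c(Z)$. Expanding $|X'-Z'|^2=|X-Z+2k|^2$, and using $|X'|=|X|$ and $|Z'|=|Z|$, we find
$|k|^2+k\cdot(X-Z)=\frac12(X\cdot Z-X'\cdot Z')$. Since $X-Z=\eta+\xi-\xi_*$, this reads
\[
|\xi+k|^2-|\xi|^2=\tfrac12(X\cdot Z-X'\cdot Z')-k\cdot(\eta-\xi-\xi_*).
\]
By \eqref{mean}, $\int_0^K\int_0^{2\pi}k\,d\varphi\,dz=b(Z)-b(X)$. We integrate the last display and use
$1-\cos\theta\le\theta^2/2$ to obtain
\begin{equation}\label{core}
Q\le\frac\pi2|X||Z|\int_0^K(\theta_X-\theta_Z)^2dz+\eta\cdot\big(b(X)-b(Z)\big)
+(\xi+\xi_*)\cdot\big(b(Z)-b(Y)\big).
\end{equation}

If $\gamma=0$, then $\theta_X=\theta_Z$ and $\Phi_K$ is a constant in $[0,\kappa]$. The right-hand side of
\eqref{core} equals $\Phi_K\,(|\eta|^2-2\eta\cdot\xi_*)$, and the second claim follows.

In general, let $L=|Y|+|Z|$ and $\ell=|\xi|+|\xi_*|+|\eta|$. Then $|X-Z|\le\ell$,
$|X|\lor|Z|\le L+\ell$ and $|\eta|\le L\land\ell$. By Lemma \ref{ker}, the first and third terms in
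\eqref{core} are at most $CL^\gamma\ell^2$. The second one is at most
$C(L\land\ell)(L\lor\ell)^\gamma\ell$. This is also bounded by $CL^\gamma\ell^2$, because $\gamma\le1$.
\end{proof}

We now define the cost. Take $R\in(0,\infty)$. Take $M\in[1,\infty)$ if $\gamma>0$, and $M=\infty$ if $\gamma=0$.
Let $\bar x$ be the projection of $x\in\rd$ on the closed ball of radius $M$ centered at $0$. The map
$x\mapsto\bar x$ is $1$-Lipschitz. Set
\[
D(\bv,\bw)=\frac1N\sum_{i=1}^N|v_i-\bar w_i|^2,\qquad \rho=D\land R.
\]
The function $\rho$ is bounded and Lipschitz, since $\sqrt D$ is Lipschitz.

\begin{lem}\label{contact}
Let $\phi,\psi$ be bounded Lipschitz functions on $(\rd)^N$ such that $\phi(\bv)+\psi(\bw)\le\rho(\bv,\bw)$
everywhere, and let $(\bv,\bw)$ be a point of equality. For $t\geq0$, write
$I=\cL_{N,K}\phi(\bv)+\cM_t\psi(\bw)$ and $\omega=\cW_2(\mu_\bw,f_t)$.

(i) If $\gamma=0$, then
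\[
I\le\kappa\big(\omega^2+2\omega\sqrt{\rho(\bv,\bw)}\big)+CK^{1-2/\nu}\big(\cE(\bv)+\cE(\bw)+m_2\big).
\]

(ii) If $\gamma>0$, then
\[
I\le CM^\gamma\big(\rho(\bv,\bw)+\omega^2\big)+C\iint\lambda(x,y)\,\mu_\bw(dx)f_t(dy),
\]
where $\lambda(x,y)=|x-y|^2\Psi_K(|x-y|)+(|x|+|y|)^4\indiq_{\{|x|+|y|>M\}}$.
\end{lem}

\begin{proof}
If $D(\bv,\bw)\ge R$, then $\phi$ is maximal at $\bv$ and $\psi$ is maximal at $\bw$, so that $I\le0$.
We thus assume that $\rho(\bv,\bw)=D(\bv,\bw)$.

\vip
{\it Step 1.} Put $\xi_i=v_i-\bar w_i$. Since $\rho\le D$ everywhere, we have for all $h,\tilde h\in\rd$
\begin{equation}\label{incr}
N\big[\phi(\bv+h\be_i)-\phi(\bv)+\psi(\bw+\tilde h\be_i)-\psi(\bw)\big]
\le\big|v_i+h-\overline{w_i+\tilde h}\big|^2-|\xi_i|^2.
\end{equation}
Take an optimal coupling of $\mu_\bw$ and $f_t$. Let $g_j$ be the conditional law of its second coordinate
given that the first one equals $w_j$. Then
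\begin{equation}\label{gj}
\frac1N\sum_jg_j=f_t,\qquad\frac1N\sum_j\int|y-w_j|^2g_j(dy)=\omega^2.
\end{equation}
As $b$ is odd, the numbers $a_{ij}=(\xi_i+\xi_j)\cdot(b(v_i-v_j)-b(\bar w_i-\bar w_j))$ satisfy
$a_{ji}=-a_{ij}$, so their sum is zero. Consequently,
\begin{equation}\label{sum}
I=\frac1{N^2}\sum_{i,j}\int I_{ij}(y)\,g_j(dy),\qquad
I_{ij}(y):=N\cA_i^K\phi(\bv,v_j)+N\cA_i^\infty\psi(\bw,y)+a_{ij}.
\end{equation}
We fix $i,j,y$ and put $S=|w_i|+|y|$. We shall apply Lemma \ref{coll} with $\xi=\xi_i$, $\xi_*=\xi_j$ and
$Y=\bar w_i-\bar w_j$. Then $X=v_i-v_j$, $|Y|\le2M$, and the last term in the definition of $Q$ is $a_{ij}$.

\vip
{\it Step 2.} Suppose that $S\le M$, which is always the case if $\gamma=0$. Take $Z=w_i-y$, and $n$ as
in Lemma \ref{coll}. The points $w_i$, $y$ and $w_i+c(Z)=\frac12(w_i+y+Z')$ have norm at most $S$, so the
projection fixes them. In particular $|\eta|=|\bar y-\bar w_j|\le|y-w_j|$. We use \eqref{incr} with
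$h=c(X)\indiq_{\{z\le K\}}$ and $\tilde h=c(Z)$, and integrate in $(z,\varphi)$. By \eqref{rew}, and by
\eqref{alone} on $\{z>K\}$,
\begin{equation}\label{good}
I_{ij}(y)\le Q+\Psi_K(|Z|)\big(|Z|^2+2\xi_i\cdot Z\big)\le Q+\Psi_K(|Z|)\big(2|Z|^2+|\xi_i|^2\big).
\end{equation}
If $\gamma=0$, Lemmas \ref{coll} and \ref{ker}(iii) give
\[
I_{ij}(y)\le\kappa\big(|y-w_j|^2+2|y-w_j||\xi_j|\big)+CK^{1-2/\nu}\big(|v_i|^2+|w_i|^2+|y|^2\big).
\]
Point (i) follows from \eqref{sum}, \eqref{gj} and the Cauchy--Schwarz inequality.
If $\gamma>0$, we have $|Y|+|Z|\le3M$ and $\Psi_K(|Z|)\le\kappa M^\gamma$. So \eqref{good} and Lemma \ref{coll} give
\begin{equation}\label{both}
I_{ij}(y)\le CM^\gamma\big(|\xi_i|^2+|\xi_j|^2+|y-w_j|^2\big)+C\lambda(w_i,y).
\end{equation}

\vip
{\it Step 3.} Suppose that $S>M$, so that $\gamma>0$ and $S>1$. We treat the two jumps separately.
First, \eqref{incr} with $h=c(X)$ and $\tilde h=0$, and Lemma \ref{coll} with $Z=0$, give
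\[
N\cA_i^K\phi(\bv,v_j)+a_{ij}\le Q\le CM^\gamma\big(|\xi_i|^2+|\xi_j|^2+M^2\big)
\le CM^\gamma\big(|\xi_i|^2+|\xi_j|^2\big)+CS^4.
\]
Next, take $h=0$ and $\tilde h=c(w_i-y)$, so that $|\tilde h|\le S$. As the projection is $1$-Lipschitz, the
right-hand side of \eqref{incr} is at most $(2|\xi_i|+S)|\tilde h|$. By \eqref{size},
\[
N\cA_i^\infty\psi(\bw,y)\le C(|\xi_i|+S)S^{1+\gamma}\le C\big(|\xi_i|^2+S^4\big).
\]
Thus \eqref{both} holds in this case too. Inserting \eqref{both} in \eqref{sum} and using \eqref{gj}, we get (ii).
\end{proof}

\section{Convergence of the particle system}\label{conv}

\begin{proof}[Proof of Theorem \ref{mr}]
With $R$, $M$ and $\rho$ as in Section \ref{main}, let $u(t)$ be the minimum of $\int\rho\,d\Pi$ over the
couplings $\Pi$ of $F_t$ and $f_t^{\otimes N}$. Put $\tau(t)=\int|x-\bar x|^2f_t(dx)$. The diagonal coupling shows
that $u(0)\le\tau(0)$.

\vip
{\it Step 1.} By the triangle inequality,
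\[
\cW_2(\mu_\bv,f_t)\le\sqrt{D(\bv,\bw)}+\Big(\frac1N\sum_i|w_i-\bar w_i|^2\Big)^{1/2}+\cW_2(\mu_\bw,f_t).
\]
We square, truncate at $R$ and integrate against an optimal $\Pi$. This gives
\begin{equation}\label{back}
\E\big[\cW_2^2(\mu_t^{N,K},f_t)\land R\big]\le3u(t)+3\tau(t)+3\e_N(f_t).
\end{equation}
The bounds on $u$ obtained below do not depend on $R$. We will thus be able to drop $R$ in \eqref{back}, by
monotone convergence.

\vip
{\it Step 2.} By Theorem \ref{kanto} and Lemma \ref{fwd}, $u$ is a supremum of Lipschitz functions of $t$ with a
common Lipschitz constant. Hence $u$ is Lipschitz. Let $t>0$ be a point where $u$ is differentiable, and let
$\Pi$ and $(\phi,\psi)$ be optimal at time $t$. The function
$s\mapsto u(s)-\int\phi\,dF_s-\int\psi\,df_s^{\otimes N}$ is non-negative and vanishes at $t$. Its derivative at $t$
is therefore zero, that is,
\begin{equation}\label{der}
u'(t)=\int\big[\cL_{N,K}\phi(\bv)+\cM_t\psi(\bw)\big]\Pi(d\bv,d\bw).
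\end{equation}
Lemma \ref{contact} applies at $\Pi$-almost every point. With its notation,
$\int\rho\,d\Pi=u(t)$ and $\int\omega^2d\Pi=\e_N(f_t)$.

\vip
{\it Step 3: Maxwell molecules.} Here $\tau=0$. By \eqref{der}, Lemma \ref{contact}(i), the Cauchy--Schwarz
inequality and the energy bound of Lemma \ref{fwd}, we have a.e.\ on $[0,T]$
\[
u'\le\kappa\big(\e_{N,T}+2\sqrt{\e_{N,T}\,u}\big)+CK^{1-2/\nu}
\le\frac u{1+T}+C(1+T)\e_{N,T}+CK^{1-2/\nu}.
\]
Since $u(0)=0$, Gr\"onwall's lemma gives $u\le CT(1+T)\e_{N,T}+CTK^{1-2/\nu}$ on $[0,T]$.
Together with \eqref{back}, this proves (i).

\vip
{\it Step 4: hard potentials and hard spheres.} Let $q\in(\gamma,p)$ and $k,L\ge0$. For $S=|x|+|y|$ and
$q'=(q+p)/2$, we have
$S^k\indiq_{\{S>L\}}\le e^{-L^q}S^ke^{S^q}\le C_{k,q}e^{-L^q}e^{|x|^{q'}+|y|^{q'}}$. So \eqref{momex} yields
\begin{equation}\label{tail}
\sup_{t\ge0}\iint(|x|+|y|)^k\indiq_{\{|x|+|y|>L\}}f_t(dx)f_t(dy)\le C_{k,q}e^{-L^q}.
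\end{equation}
In particular $\tau(t)\le C_qe^{-M^q}$. Define
\[
r_K=\sup_{t\ge0}\iint|x-y|^2\Psi_K(|x-y|)f_t(dx)f_t(dy),\qquad\delta=\e_{N,T}+r_K,
\]
and note that $\delta\le C$. By \eqref{der}, Lemma \ref{contact}(ii) and \eqref{tail}, we have
$u'\le C_qM^\gamma(u+\delta+e^{-M^q})$ a.e.\ on $[0,T]$. Gr\"onwall's lemma and \eqref{back} show that for all $M\ge1$,
\[
\sup_{[0,T]}\E[\cW_2^2(\mu^{N,K}_t,f_t)]\le C_qe^{C_qTM^\gamma}\big(\delta+e^{-M^q}\big)
\le C_{\e,q,T}\,e^{\e M^q}\big(\delta+e^{-M^q}\big),
\]
where we used $\gamma<q$. We choose $M^q=\log(e+1/\delta)$, or let $M\to\infty$ if $\delta=0$. Since $\delta\le C$,
\[
\sup_{[0,T]}\E[\cW_2^2(\mu^{N,K}_t,f_t)]\le C_{\e,q,T}\,\delta^{1-\e}.
\]
It remains to bound $r_K$, by Lemma \ref{ker}(iii) and \eqref{tail}. For hard potentials we get
$r_K\le CK^{1-2/\nu}$, and (ii) follows, with for instance $q=(\gamma+p)/2$. For hard spheres, \eqref{tail} with
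$q'$ in place of $q$ gives $r_K\le C_qe^{-(2K/\pi)^{q'}}$. As $q'>q$, we get $r_K^{1-\e}\le C_{\e,q}e^{-K^q}$, and (iii)
follows.

\vip
{\it Final step.} The last assertion of the theorem is Theorem \ref{lln}, applied with a moment of order $k>4$.
Such a moment of $f_t$ is bounded uniformly in time by Theorem \ref{wp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACJ} A. Alfonsi, J. Corbetta, B. Jourdain, Evolution of the Wasserstein distance between the
marginals of two Markov processes, {\it Bernoulli} 24 (2018), 2461--2498.

\bibitem{B} A.V. Bobylev, Moment inequalities for the Boltzmann equation and applications to spatially
homogeneous problems, {\it J. Stat. Phys.} 88 (1997), 1183--1214.

\bibitem{CF} R. Cortez, J. Fontbona, Quantitative uniform propagation of chaos for Maxwell molecules,
{\it Comm. Math. Phys.} 357 (2018), 913--941.

\bibitem{DM} L. Desvillettes, C. Mouhot, Stability and uniqueness for the spatially homogeneous Boltzmann
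equation with long-range interactions, {\it Arch. Ration. Mech. Anal.} 193 (2009), 227--253.

\bibitem{FGM} J. Fontbona, H. Gu\'erin, S. M\'el\'eard, Measurability of optimal transportation and convergence
rate for Landau type interacting particle systems, {\it Probab. Theory Related Fields} 143 (2009), 329--351.

\bibitem{FGue} N. Fournier, H. Gu\'erin, On the uniqueness for the spatially homogeneous Boltzmann equation with
a strong angular singularity, {\it J. Stat. Phys.} 131 (2008), 749--781.

\bibitem{FGui} N. Fournier, A. Guillin, On the rate of convergence in Wasserstein distance of the empirical
measure, {\it Probab. Theory Related Fields} 162 (2015), 707--738.

\bibitem{FM} N. Fournier, S. Mischler, Rate of convergence of the Nanbu particle system for hard potentials and
Maxwell molecules, {\it Ann. Probab.} 44 (2016), 589--627; arXiv:1302.5810.

\bibitem{FMo} N. Fournier, C. Mouhot, On the well-posedness of the spatially homogeneous Boltzmann equation with
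a moderate angular singularity, {\it Comm. Math. Phys.} 289 (2009), 803--824.

\bibitem{FP} N. Fournier, B. Perthame, Monge--Kantorovich distance for PDEs: the coupling method,
arXiv:1903.11349.

\bibitem{GM} C. Graham, S. M\'el\'eard, Stochastic particle approximations for generalized Boltzmann models and
convergence estimates, {\it Ann. Probab.} 25 (1997), 115--132.

\bibitem{H} D. Heydecker, Kac's process with hard potentials and a moderate angular singularity,
arXiv:2008.12943.

\bibitem{K} M. Kac, Foundations of kinetic theory, {\it Proc. Third Berkeley Symp. Math. Statist. Probab.},
vol. III, Univ. California Press, 1956, 171--197.

\bibitem{LT} T.S. Lim, C.D. Teoh, Abstract formulation of mean-field models and propagation of chaos,
arXiv:2508.02224.

\bibitem{LXZ} C. Liu, L. Xu, A. Zhang, Rate of convergence of the Kac particle system for the Boltzmann equation
with hard potentials, arXiv:2409.04031.

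\bibitem{LM} X. Lu, C. Mouhot, On measure solutions of the Boltzmann equation, part I: moment production and
stability estimates, {\it J. Differential Equations} 252 (2012), 3305--3363.

\bibitem{MM} S. Mischler, C. Mouhot, Kac's program in kinetic theory, {\it Invent. Math.} 193 (2013), 1--147.

\bibitem{MW} S. Mischler, B. Wennberg, On the spatially homogeneous Boltzmann equation,
{\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999), 467--501.

\bibitem{N} K. Nanbu, Interrelations between various direct simulation methods for solving the Boltzmann
equation, {\it J. Phys. Soc. Japan} 52 (1983), 3382--3388.

\bibitem{R} M. Rousset, A $N$-uniform quantitative Tanaka's theorem for the conservative Kac's $N$-particle
system with Maxwell molecules, arXiv:1407.1965.

\bibitem{S} A.-S. Sznitman, \'Equations de type de Boltzmann, spatialement homog\`enes,
{\it Z. Wahrsch. Verw. Gebiete} 66 (1984), 559--592.

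\bibitem{T} H. Tanaka, Probabilistic treatment of the Boltzmann equation of Maxwellian molecules,
{\it Z. Wahrsch. Verw. Gebiete} 46 (1978), 67--105.

\bibitem{TV} G. Toscani, C. Villani, Probability metrics and uniqueness of the solution to the Boltzmann equation
for a Maxwell gas, {\it J. Stat. Phys.} 94 (1999), 619--637.

\bibitem{V02} C. Villani, A review of mathematical topics in collisional kinetic theory,
{\it Handbook of Mathematical Fluid Dynamics}, vol. I, North-Holland, 2002, 71--305.

\bibitem{V09} C. Villani, {\it Optimal Transport: Old and New}, Springer, 2009.

\bibitem{X} L. Xu, Uniqueness and propagation of chaos for the Boltzmann equation with moderately soft
potentials, {\it Ann. Appl. Probab.} 28 (2018), 1136--1189.

\end{thebibliography}

\end{document}
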